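\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}^2}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\defeq}{:\equiv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemR}[thm]{Lemma \{R$\flat$\}}
\newtheorem{lemL}[thm]{Lemma \{LEM\}}
\newtheorem{thmLR}[thm]{Theorem \{LEM, R$\flat$\}}
\newtheorem{corLR}[thm]{Corollary \{LEM, R$\flat$\}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{axL}{Axiom LEM}
\newtheorem*{axR}{Axiom R$\flat$}
\numberwithin{equation}{section}

\title[Brouwer's theorem from connectedness]{The real-cohesive Brouwer fixed-point theorem from the connectedness of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shulman proved that in real-cohesive homotopy type theory every self-map of the disc sharply has a fixed point.
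We give a short elementary proof, directly from the rules of the type theory.
It uses crisp excluded middle and one consequence of real-cohesion, that every map from the reals to the booleans is constant.
The shape modality, the homotopy theory of the circle, full univalence, and Shulman's Axiom~T are not needed.
The main step shows that the connectedness of the line forces an arbitrary real-valued function to preserve weak inequalities under limits.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{On discs and circles}

Real-cohesive homotopy type theory \citep{shulman} treats every type as a space.
A function needs no proof of continuity, and discontinuous dependence is expressed by a modality $\sharp$.
Let $\R$ be the Dedekind reals and let $\D\defeq\{(x,y):\R^2\mid x^2+y^2\le 1\}$.
In this language Brouwer's theorem reads
\begin{equation}\label{eq:main}
\prod_{f:\D\to\D}\ \sharp\,\Bigl\Vert\sum_{z:\D} f(z)=z\Bigr\Vert .
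\end{equation}
This is the main theorem of \citet[Theorem 12.4]{shulman}.
It is proved there from four axioms: univalence (UA), crisp excluded middle (LEM), real-cohesion (R$\flat$), and a form of Markov's principle for the reals (T).

That proof follows the classical no-retraction argument.
It constructs the shape modality as a higher inductive type, and proves that the higher inductive circle is discrete by crisp induction for coequalizers.
It identifies $\R/\mathbb{Z}$ with the unit circle by trigonometry, computes its shape, and uses univalence to see that this shape is not contractible.
Finally, it uses Axiom~T and the quadratic formula to build a retraction from a map without fixed points.

\citet{myers} later computed the loop space of the shape of the circle by means of modal fibrations.
This bypasses the higher inductive circle but keeps the shape modality and univalence.
\citet{ccgm} give a proof similar to Shulman's from a different system of axioms, that of synthetic Stone duality.

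\subsection*{Replacing homotopy by connectedness}

We will prove \eqref{eq:main} from LEM and R$\flat$ alone, with none of these constructions.
The plan is an old one: label points by the signs of the coordinates of $z-f(z)$, find a point near which all signs occur, and pass to the limit \citep{kuhn,kulpa}.
For uniformly continuous $f$, arguments of this kind have been analyzed constructively by \citet{hendtlass} and \citet{kawai}.
In our setting the plan meets two obstacles.
\begin{enumerate}
\item The sign of a real number cannot be decided in general, and we have no compactness principle.
\item The function $f$ comes with no $\varepsilon$-$\delta$ hypothesis, so the passage to the limit needs justification.
\end{enumerate}

The first is mild.
All the decisions we need are indexed by countable sets, and crisp excluded middle can make them.
We locate the point by repeatedly quartering a square, as in Goursat's proof of Cauchy's theorem.
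The contour integral is replaced by a finite sum, a planar version of the products of cubical cochains used by \citet{ivanov}.

The second obstacle is the real one.
\citet[Theorem 11.5]{shulman} has a continuity theorem, but it concerns functions of one variable and uses both the shape and Axiom~T.
A familiar argument turns a discontinuity along a sequence into a test for whether a binary sequence is zero \citep{grilliot,ishihara}.
That is no contradiction here, since such a test exists \citep[\S8.3]{shulman}.
We need a test on \emph{Dedekind reals}.
It is known that a function with a jump provides one \citep[see][\S7]{bh}, so our task is to turn a discontinuity along a sequence into a jump.

We do this by treating the sequence as a row of stepping stones.
Two paths run along it out of phase, like two feet, so that at every positive time one of them rests on a stone.
At time zero both are at the limit.
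The larger of the values of the function at the two feet then jumps at zero, and this disconnects $\R$.
I do not know an earlier source for this step, which is what makes the elementary plan work.

\subsection*{Outline of the paper}

In \S\ref{sec:crisp} we recall the rules and axioms and draw one consequence from each axiom.
In \S\ref{sec:limit} we justify the passage to the limit, and in \S\ref{sec:bfp} we prove \eqref{eq:main}.
We take only rules, axioms and definitions from \citet{shulman}, and assume none of its lemmas.

\subsection*{On axioms and notation}

Following Shulman, we mark each result with the axioms it uses, and we use function extensionality, propositional extensionality and propositional resizing freely.
The only higher inductive type we need is the propositional truncation $\Vert-\Vert$.
A proposition $P$ is \textbf{decidable} if $P+\neg P$.
This type is itself a proposition, so it is equivalent to $P\vee\neg P$.

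We use only the basic constructive theory of $\R$ \citep[\S11.2]{hottbook}.
It is an archimedean ordered field with $\max$ and $\min$, in which Cauchy sequences with a modulus converge.
The relation $x\le y$ is antisymmetric and is equivalent to $\neg(y<x)$.
The strict order is \emph{cotransitive}: if $x<y$, then $(x<w)\vee(w<y)$ for every $w$.
We write $|-|$ for the maximum norm on $\R^n$.

\section{Crisp variables and decidability}\label{sec:crisp}

Besides ordinary variables $x:A$, the type theory has \textbf{crisp} variables $x::A$.
An expression is crisp if all its free variables are crisp.
We need the following rules \citep[\S\S2--4]{shulman}.
\begin{itemize}
\item In forming a type $\sharp A$, or an element $a^\sharp:\sharp A$ from $a:A$, we may treat all variables in the context as crisp.
A crisp $v:\sharp A$ yields $v_\sharp:A$.
\item For a crisp type $A$ there is a type $\flat A$, and a crisp $a:A$ yields $a^\flat:\flat A$.
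By \textbf{$\flat$-induction}, a variable $y:\flat A$ may be taken to be $u^\flat$ with $u::A$.
In particular there is a map $(-)_\flat:\flat A\to A$ with $(u^\flat)_\flat\equiv u$.
\end{itemize}
A crisp type $A$ is called \textbf{discrete} when $(-)_\flat:\flat A\to A$ is an equivalence.
The two axioms, both assumed crisply, are these.

\begin{axL}
Every crisp proposition is decidable.
\end{axL}

\begin{axR}
For a crisp type $A$, discreteness is equivalent to the invertibility of the map $A\to(\R\to A)$ that forms constant functions.
\end{axR}

Each axiom is used exactly once, in one of the next two lemmas.
Both lemmas are in substance due to \citet[\S5, \S8.3 and Theorem 11.1]{shulman}; we derive them directly from the rules.

\begin{lemR}\label{lem:connected}
Every function $\R\to\two$ is constant.
\end{lemR}
\begin{proof}
By R$\flat$ it suffices to show that $\two$ is discrete.
Define $s:\two\to\flat\two$ by $s(0)\defeq0^\flat$ and $s(1)\defeq1^\flat$.
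Then $s(b)_\flat=b$ by cases.
For $b:\two$ the type $\sharp(s(b)=b^\flat)$ is well formed, because $b$ is crisp under $\sharp$.
It has an element $e(b)$, given by $\mathsf{refl}^\sharp$ in both cases.
For $u::\two$ the term $e(u)$ is crisp, so we have $e(u)_\sharp:s(u)=u^\flat$.
By $\flat$-induction, $s(y_\flat)=y$ for all $y:\flat\two$.
\end{proof}

\begin{lemL}\label{lem:decide}
If $P::\N\to\Prop$ is crisp, then $P(n)$ is decidable for every $n:\N$.
\end{lemL}
\begin{proof}
By induction, every $n:\N$ equals $y_\flat$ for some $y:\flat\N$.
For $0$ take $0^\flat$.
If $n=y_\flat$, then by $\flat$-induction we may take $y$ to be $u^\flat$, and $(u+1)^\flat$ serves for $n+1$.
So it suffices to decide $P(y_\flat)$, and by $\flat$-induction it suffices to decide $P(u)$ for $u::\N$.
This is a crisp proposition, so LEM applies.
\end{proof}

Lemma~\ref{lem:decide} applies equally to any set with a crisp bijection to $\N$, such as $\Q^2$.
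The characteristic function that it produces has only crisp free variables, so it is again crisp.
Recall also that if a decidable subset of $\N$ is inhabited in the truncated sense, then we can take its least element \citep[Exercise 3.19]{hottbook}.
Thus choosing the ``first'' point with a decidable property needs no axiom of choice.

\section{Passing to the limit}\label{sec:limit}

The following lemma is all the continuity we need.
Nothing in it has to be crisp, and it does not use excluded middle.

\begin{lemR}\label{lem:limit}
Let $h:\R^n\to\R$ be any function.
Let $(z_k)$ be a sequence in $\R^n$ with $|z_{k+1}-z_k|\le C\,2^{-k}$ for some constant $C$, and let $z$ be its limit.
If $h(z_k)\ge0$ for all $k$, then $h(z)\ge0$.
\end{lemR}
\begin{proof}
The conclusion is a negation, so we assume $h(z)<0$ and seek a contradiction.
Let $\theta(s)\defeq\max(0,\min(1,2-s))$, which equals $1$ for $s\le1$ and $0$ for $s\ge2$.
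For $t:\R$ define
\[
p(t)\defeq z_0+\sum_{k=0}^\infty\theta(4^kt)\,(z_{k+1}-z_k),
\qquad
H(t)\defeq\max\bigl(h(p(t)),\,h(p(2t))\bigr).
\]
The series converges because it is dominated by a geometric series.
If $t\le0$, all the coefficients equal $1$, so $p(t)=p(2t)=z$.
Thus
\begin{equation}\label{eq:left}
t\le0\ \to\ H(t)=h(z).
\end{equation}

We claim also that
\begin{equation}\label{eq:right}
H(t)<0\ \to\ t\le0.
\end{equation}
First observe, for $s:\R$ and $m:\N$:
\begin{equation}\label{eq:step}
\text{if $h(p(s))<0$ and $4^ks\le1$ for all $k<m$, then $4^ms\le2$.}
\end{equation}
Indeed, if $4^ms>2$, then the coefficients of $p(s)$ are $1$ for $k<m$ and $0$ for $k\ge m$.
So $p(s)=z_m$, contrary to $h(z_m)\ge0$.

Now suppose $H(t)<0$.
We show by strong induction that $4^mt\le1$ for all $m$.
If this holds for all $k<m$, then \eqref{eq:step} with $s=t$ gives $4^mt\le2$.
Hence $4^k(2t)\le1$ for all $k<m$, and \eqref{eq:step} with $s=2t$ gives $4^m(2t)\le2$, as required.
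So $t\le4^{-m}$ for all $m$, which proves \eqref{eq:right}.

Since $h(z)<0$, cotransitivity gives $h(z)<H(t)$ or $H(t)<0$ for every $t$.
In the first case $\neg(t\le0)$ by \eqref{eq:left}, and in the second $t\le0$ by \eqref{eq:right}.
Therefore $t\le0$ is decidable for all $t:\R$.
Its characteristic function takes different values at $0$ and $1$, contradicting Lemma~\ref{lem:connected}.
\end{proof}

\section{The Brouwer fixed-point theorem}\label{sec:bfp}

Let $Q_0\defeq[-2,2]^2$.
A \textbf{square of level $k$} is one of the $4^k$ closed squares of side $4\cdot2^{-k}$ obtained by quartering $Q_0$ $k$ times.
We name squares by finite words in four letters.
Thus the four quarters of a square come in a fixed order, and the set of all squares has a crisp bijection to $\N$.
We begin with the combinatorial part of the proof.

\begin{lemL}\label{lem:squares}
Let $a_1,a_2::\Q^2\to\{0,1\}$ be crisp.
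Suppose that $a_1$ is $0$ on the left side of $Q_0$ and $1$ on the right, and that $a_2$ is $0$ on the bottom and $1$ on the top.
Then we can construct squares $Q_0\supseteq Q_1\supseteq\cdots$, each a quarter of the one before, and for each $i\in\{1,2\}$ and $e\in\{0,1\}$ a sequence of rational points $z_k\in Q_k$ with $a_i(z_k)=e$.
\end{lemL}
\begin{proof}
For a square $Q$ of level $k$ and $N\ge k$, cut the boundary of $Q$ into edges $u\to v$ of length $4\cdot2^{-N}$, oriented counterclockwise.
Define the integer
\[
I_N(Q)\defeq\sum_{u\to v}\bigl(a_1(u)+a_1(v)\bigr)\bigl(a_2(v)-a_2(u)\bigr).
\]
Call $Q$ \textbf{null} if there exists $M\ge k$ such that $I_N(Q)=0$ for all $N\ge M$.
We have three facts.
\begin{enumerate}
\item[(a)] \emph{$Q_0$ is not null.}
The top and bottom contribute nothing to $I_N(Q_0)$, since $a_2$ is constant on each.
The left side contributes nothing, since $a_1=0$ there.
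On the right side the sum telescopes to $2$.
So $I_N(Q_0)=2$ for all $N$.
\item[(b)] \emph{If the four quarters of $Q$ are null, so is $Q$.}
Reversing an edge changes the sign of its term, so the interior edges cancel.
Hence, for $N>k$, the values of $I_N$ on the quarters add up to $I_N(Q)$.
\item[(c)] \emph{If $a_1$ or $a_2$ is constant on the rational points of $Q$, then $Q$ is null.}
In the first case the sum telescopes to $0$, and in the second every term vanishes.
\end{enumerate}

Being null is a crisp predicate on squares, so it is decidable by Lemma~\ref{lem:decide}.
By (a) and (b) we may therefore define $Q_{k+1}$ recursively as the first quarter of $Q_k$ that is not null.

Fix one of the four pairs $(i,e)$.
The predicate ``$Q$ contains a rational point at which $a_i=e$'' is also crisp, and hence decidable.
It holds for every $Q_k$, since otherwise $a_i$ would be constant on the rational points of $Q_k$, contrary to (c).
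Let $z_k$ be the first such point in a fixed enumeration of $\Q^2$.
\end{proof}

It remains to apply this to the signs of $z-f(z)$.

\begin{thmLR}[Sharp Brouwer Fixed-Point Theorem]\label{thm:bfp}
Every function $f:\D\to\D$ satisfies $\sharp\,\bigl\Vert\sum_{z:\D}f(z)=z\bigr\Vert$.
\end{thmLR}
\begin{proof}
By the introduction rule for $\sharp$, we may assume that $f$ is crisp and construct a fixed point.
Define $r:\R^2\to\D$ by $r(x,y)\defeq(x/m,y/m)$, where $m\defeq\max(1,x^2+y^2)$.
This lands in $\D$ because $x^2+y^2\le m\le m^2$, and it is the identity on $\D$.
Define the crisp function
\[
g=(g_1,g_2):\R^2\to\R^2,\qquad g(w)\defeq w-f(r(w)).
\]

By Lemma~\ref{lem:decide} there are crisp functions $a_1,a_2:\Q^2\to\{0,1\}$ such that $a_i(q)=1$ exactly when $g_i(q)>0$, and hence $a_i(q)=0$ exactly when $g_i(q)\le0$.
The coordinates of $f(r(w))$ lie in $[-1,1]$.
So $g_i(w)\le-1$ when the $i$th coordinate of $w$ is $-2$, and $g_i(w)\ge1$ when it is $2$.
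Thus Lemma~\ref{lem:squares} applies.

Each of the four sequences it provides has $z_k\in Q_k$.
So each satisfies $|z_{k+1}-z_k|\le4\cdot2^{-k}$, and all four have the same limit $z$.
Lemma~\ref{lem:limit}, applied to $g_i$ and the sequence on which $a_i=1$, gives $g_i(z)\ge0$.
Applied to $-g_i$ and the sequence on which $a_i=0$, it gives $g_i(z)\le0$.
Hence $g(z)=0$, that is, $z=f(r(z))$.
In particular $z$ lies in $\D$, so $r(z)=z$ and $f(z)=z$.
\end{proof}

The proof produces a specific point.
So we also obtain the crisp form of the theorem \citep[Corollary 12.5]{shulman}, and without its truncation.

\begin{corLR}[Crisp Brouwer Fixed-Point Theorem]
For every crisp $f::\D\to\D$ we have an element of $\sum_{z:\D}f(z)=z$.\qed
\end{corLR}

\begin{rmk}
The dimension mattered only in the definition of ``null''.
In dimension $n$ one can use the following consequence of the cubical Sperner lemma of \citet{kuhn}, whose proof is finitary.
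Suppose the vertices of a grid on the $n$-cube carry labels $a_1,\dots,a_n\in\{0,1\}$, where $a_i$ is $0$ on one of the two faces perpendicular to the $i$th axis and $1$ on the other.
Then some cell has no $a_i$ constant on its vertices.
Call a subcube of $[-2,2]^n$ null if, for all large $N$, it contains no such cell of level $N$.
Then (a) is Kuhn's lemma, and (b) and (c) are immediate.
The rest of the proof is unchanged, so Theorem~\ref{thm:bfp} holds for the ball of any fixed dimension.
\end{rmk}

\begin{rmk}
For Shulman the fixed-point theorem is also a test case for applying synthetic homotopy theory to topology.
Our proof says nothing about the shape of the circle, which has its own interest.
Since it relies on LEM, it also does not address the separate constructive variant on approximate fixed points \citep[Theorem 12.6]{shulman}, which assumes UA and R$\flat$ instead.
\end{rmk}

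\begin{thebibliography}{99}

\bibitem[Bauer and Hanson(2024)]{bh}
A.~Bauer and J.~E. Hanson (2024).
The countable reals.
arXiv:2404.01256.

\bibitem[Cherubini et~al.(2024)]{ccgm}
F.~Cherubini, T.~Coquand, F.~Geerligs and H.~Moeneclaey (2024).
A foundation for synthetic Stone duality.
arXiv:2412.03203.

\bibitem[Grilliot(1971)]{grilliot}
T.~J. Grilliot (1971).
On effectively discontinuous type-2 objects.
\emph{J. Symbolic Logic} 36, 245--248.

\bibitem[Hendtlass(2012)]{hendtlass}
M.~Hendtlass (2012).
Fixed point theorems in constructive mathematics.
\emph{J. Log. Anal.} 4, 1--20.

\bibitem[Ishihara(1992)]{ishihara}
H.~Ishihara (1992).
Continuity properties in constructive mathematics.
\emph{J. Symbolic Logic} 57, 557--565.

\bibitem[Ivanov(2020)]{ivanov}
N.~V. Ivanov (2020).
Cubes and cubical chains and cochains in combinatorial topology.
arXiv:2012.13104.

\bibitem[Kawai(2026)]{kawai}
T.~Kawai (2026).
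Constructive equivalence between Brouwer's fixed-point theorem and weak K\"onig's lemma.
arXiv:2609.04644.

\bibitem[Kuhn(1960)]{kuhn}
H.~W. Kuhn (1960).
Some combinatorial lemmas in topology.
\emph{IBM J. Res. Develop.} 4, 518--524.

\bibitem[Kulpa(1997)]{kulpa}
W.~Kulpa (1997).
The Poincar\'e--Miranda theorem.
\emph{Amer. Math. Monthly} 104, 545--550.

\bibitem[Myers(2019)]{myers}
D.~J. Myers (2019).
Good fibrations through the modal prism.
arXiv:1908.08034.

\bibitem[Shulman(2018)]{shulman}
M.~Shulman (2018).
Brouwer's fixed-point theorem in real-cohesive homotopy type theory.
\emph{Math. Structures Comput. Sci.} 28(6), 856--941. arXiv:1509.07584.

\bibitem[Univalent Foundations Program(2013)]{hottbook}
The Univalent Foundations Program (2013).
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study.

\end{thebibliography}

\end{document}
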